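\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\vp}{\varphi}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\pd}{\partial}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator\Div{div}
\DeclareMathOperator\Real{Re}
\DeclareMathOperator\Imag{Im}
\DeclareMathOperator\sgn{sgn}

\begin{document}

\title{Stationary phase and the finiteness of the stochastic web}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all the solutions of $\ddot x+x=\ep\sin(x-\nu t)$, the equation of a charged particle in a uniform magnetic field and an electrostatic wave, are bounded, for all values of $\ep$ and~$\nu$. At the cyclotron resonances $\nu\in\ZZ\setminus\{0\}$ this disproves the classical prediction of an infinite stochastic web: far from the origin, any two consecutive rings of the web are separated by an invariant torus. The proof rests on a stationary phase evaluation of the Melnikov potential and of its first correction. We also decide the boundedness problem for generic periodic waves. In particular, at a resonance, an arbitrarily small third harmonic produces solutions whose amplitude grows like~$t^{2/5}$.
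\end{abstract}
\maketitle

\section{Introduction}

A basic question about a periodically forced Hamiltonian system is whether the force can supply it with an unlimited amount of energy. With one and a half degrees of freedom the answer is usually negative, because the invariant tori of KAM theory divide the phase space. This argument needs a frequency that varies with the amplitude, so it does not apply to a forced harmonic oscillator. The standard example of what may happen then is the equation
\begin{equation}\label{wave}
\ddot x+x=\ep\sin(x-\nu t)\,.
\end{equation}
It describes a charged particle in a uniform magnetic field, acted on by an electrostatic wave that travels across the field~\cite{FMIT,Karney}. Here $\nu$ is the ratio of the wave frequency to the cyclotron frequency, and
\[
r:=(x^2+\dot x^2)^{1/2}
\]
is the normalized Larmor radius. The same equation models electrons in semiconductor superlattices~\cite{Fromhold}.

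Suppose that $\nu$ is a positive integer and write $x=r\sin(t-\vp/\nu)$. First order averaging gives the Hamiltonian $\ep J_\nu(r)\cos\vp$, where $J_\nu$ is the Bessel function. Its zero level consists of $2\nu$ rays and of the rings $r=\rho_j$, with $\rho_1<\rho_2<\cdots$ the positive zeros of~$J_\nu$. This is a connected network of separatrices, with saddles at the nodes, that extends over the whole plane. In 1987, Chernikov, Sagdeev, Usikov, Zakharov and Zaslavsky~\cite{Nature} predicted that the splitting of these separatrices turns the network into an infinite \emph{stochastic web} for arbitrarily small~$\ep$. The web would become exponentially thin far from the origin, but a particle could still travel along it to arbitrarily high energies. This picture has become the usual low-dimensional analog of Arnold diffusion~\cite{book,Soskin}. To our knowledge, it has been neither proved nor disproved. There are formal second order computations, which indicate that the web is modified at low energies~\cite{BRB} and that half-integer frequencies are also special~\cite{CSC}. Rigorous results on diffusion are available for a different model, in which the wave is replaced by periodic kicks~\cite{JKT}.

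Mathematically, this is an instance of Littlewood's boundedness problem. For a resonant harmonic oscillator with a bounded nonlinearity, Ortega~\cite{O99} and Liu~\cite{Liu} proved boundedness when the nonlinearity has different limits at $\pm\infty$ and dominates the forcing, while a dominant forcing gives unbounded solutions~\cite{AO}. Terms that oscillate in~$x$ were allowed in~\cite{JPW,WWP}, but alongside a nonlinearity of the former kind, which supplies the twist. In~\eqref{wave} there is only the oscillating term.

Our starting point is an observation of Enciso, Luque and Peralta-Salas~\cite{ELP}. When a perturbation oscillates rapidly in space, its Melnikov integral concentrates at the instants when the particle moves with the velocity of the wave. The integral then has polynomial size in the wavelength, and can be computed by stationary phase. An orbit of~\eqref{wave} of large radius~$r$ sees a wave of relative length~$1/r$, so this idea applies near infinity with no smallness assumption on~$\ep$. (At a formal level, the resulting description by two kicks per turn goes back to Karney~\cite{Karney}.) In~\cite{ELP} the method is used to make invariant manifolds cross. We use it to keep them apart. We will see that the saddles on the $j$th ring have action
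\[
\sqrt{\pi/2}\;\ep^2\rho_j^{-3/2}\,(1+o(1))\,,
\]
and that consecutive rings have different actions. The difference is polynomially small, while the nonintegrable effects are smaller than any power of~$1/r$, and this leaves room for an invariant torus.

Our main result covers all the values of the parameters:

\begin{theorem}\label{T.main}
For any $\nu\in\RR$ and $\ep_0>0$ there is a constant~$C$ such that, if $|\ep|\le\ep_0$, every solution of~\eqref{wave} satisfies
\[
\sup_{t\in\RR}|r(t)-r(0)|\le C\,.
\]
Moreover, if $\nu$ is a positive integer, there is $j_0=j_0(\nu,\ep_0)$ such that the following holds for $j\ge j_0$ and $0<|\ep|\le\ep_0$. The nodes of the $j$th ring persist as hyperbolic periodic orbits, and an invariant torus in the extended phase space separates them from those of the $(j+1)$th ring.
\end{theorem}

Let us emphasize that $\ep$ need not be small, that there is no arithmetic condition on~$\nu$, and that $j_0$ does not grow as $\ep\to0$. Thus the web is cut between any two distant rings, and no solution, however exceptional or slow, gets through. The proof is given in Section~\ref{S.proof}.

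The same method applies to any analytic force that is periodic in space and time. In Section~\ref{S.gen} we decide, for each~$\nu>0$ and an open and dense set of potentials, whether all the solutions are bounded (Theorem~\ref{T.gen}). The answer does not depend on the size of the force, and for rational~$\nu$ it is read off the zero set of an explicit function on the two-torus. The sinusoidal wave turns out to be a borderline case. Indeed, in Section~\ref{S.ex} we show that unlimited acceleration does occur after an arbitrarily small change of its profile:

\begin{corollary}\label{C.third}
There is $\delta_0>0$ such that, if $\nu$ is a positive integer and $0<|\delta|<\delta_0\ep$, the equation
\[
\ddot x+x=\ep\sin(x-\nu t)+\delta\cos3(x-\nu t)
\]
has a solution for which $t^{-2/5}r(t)$ tends to a positive limit as $t\to\infty$.
\end{corollary}

\section{Proof of Theorem~\ref{T.main}}\label{S.proof}

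If $\ep\nu=0$ the energy is conserved and there is nothing to prove. Reversing and shifting time, we can therefore assume that $\nu>0$ and $0<\ep\le\ep_0$. The first two steps are carried out for the equation
\begin{equation}\label{gen}
\ddot x+x+\ep\,\pd_xU(x,\nu t)=0\,,
\end{equation}
where $U$ is real analytic on $\TT^2$, $\TT:=\RR/2\pi\ZZ$, and has zero mean in~$x$. Equation~\eqref{wave} corresponds to $U(x,\vp)=\cos(x-\vp)$.

Constants may depend on $U$, $\nu$ and $\ep_0$, but not on~$\ep$. Asymptotic notation refers to large radii and is uniform in~$\ep$. The $O$-estimates for analytic functions of the variables $(\rho,\vp)$ introduced below hold in a complex strip of fixed width, so they can be differentiated in these variables any number of times. An \emph{essential curve} in a cylinder is a simple closed curve that is not contractible.

\subsubsection*{Step 1: The return map and its action}

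Write $x=r\sin\te$, $\dot x=r\cos\te$. The variables $(\te,r^2/2)$ are canonical, and the energy is
\[
E=\tfrac12r^2+\ep\, U(r\sin\te,\nu t)\,.
\]
Since $\dot\te=1+O(1/r)$, we can exchange the roles of $\te$ and~$t$ for large~$r$, as is customary in Littlewood's problem~\cite{Levi,Liu}. Our unknown will be $z=(\rho,\vp)$, where
\[
\rho:=\sqrt{2E}=r+O(1/r)\,,\qquad \vp:=\nu(t-\te)\in\TT\,.
\]
We use $E$ and $\rho$ interchangeably, with $\pd_E=\rho^{-1}\pd_\rho$, and set
\[
u(z,\te):=U(\rho\sin\te,\vp+\nu\te)\,,\qquad \la:=\ep\nu\,.
\]
Solving for $r$ gives $r^2/2=E-\ep K(z,\te)$, where $K$ satisfies $K(E)=u(E-\ep K(E))$ for fixed $\vp$ and~$\te$. This is a contractive fixed point equation, and Taylor's formula yields
\begin{equation}\label{K}
K=u-\frac\ep2\,\pd_E(u^2)+\frac{\ep^2}6\,\pd_E^2(u^3)+O(\ep^3\rho^{-3})\,.
\end{equation}
The equations of motion become $dE/d\te=\la K_\vp$, $d\vp/d\te=-\la K_E$, that is,
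\begin{equation}\label{ode}
\frac{dz}{d\te}=\la X_K(z,\te)\,,\qquad X_K:=\rho^{-1}(K_\vp,-K_\rho)\,.
\end{equation}

Let $\Phi^\te$ be the evolution of~\eqref{ode} from $0$ to~$\te$, and let $\cR(\rho,\vp):=(\rho,\vp+2\pi\nu)$. In the coordinates $(\rho,\nu t)$, the return map to the section $\{x=0,\ \dot x>0\}$ is
\[
P=\cR\circ\Phi^{2\pi}\,,
\]
and $P^q=\Phi^{2\pi q}$ if $q\nu\in\ZZ$. To get the bound in Theorem~\ref{T.main} it suffices to prove the following, with $q=1$ or $q=2$:
\begin{itemize}
\item[$(\star)$] For all large $R$, the map $P^q$ has an invariant essential curve in the annulus $|\rho-R|\le C$.
\end{itemize}
Indeed, the region between two such curves is invariant, and $\rho$ changes by $O(1/\rho)$ between returns. Hence, if $r$ is large at some time, it stays within a bounded distance of that value forever.

Fix $\Theta=2\pi q$ and write $z(\te):=\Phi^\te(z)$, and $(E_1,\vp_1)$ for the coordinates of $z(\Theta)$. We define the \emph{action} of $\Phi^\Theta$ as
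\begin{equation}\label{action}
\cA(z):=\int_0^\Theta\big[K(z(\te),\te)-(E(\te)-E)\,K_E(z(\te),\te)\big]\,d\te\,.
\end{equation}
By~\eqref{ode}, the differential of $\int_0^\Theta(\la K+E(\te)\,\vp'(\te))\,d\te$ with respect to the initial point is $E_1d\vp_1-E\,d\vp$. Subtracting the differential of $E(\vp_1-\vp)$ we get
\begin{equation}\label{genf}
\la\,d\cA=(E_1-E)\,d\vp_1-(\vp_1-\vp)\,dE\,.
\end{equation}
In particular, $\Phi^\Theta$ and $P$ are exact symplectic, so every essential curve meets its image. We refer to this as the intersection property.

\subsubsection*{Step 2: The oscillatory integrals}

Given a periodic function $g=\sum_{k\neq0}g_ke^{ikx}$ of zero mean, possibly depending on other variables, we define its half-order primitives as
\begin{equation}\label{half}
g^\pm:=\sum_{k\ne0}|k|^{-1/2}e^{\mp i\pi\sgn(k)/4}g_k\,e^{ikx}\,.
\end{equation}
The turning points of the oscillator are $\te_m:=(m+\frac12)\pi$. We also set
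\[
w(\te):=\min\big\{|\rho|^{-1/2},\ |\rho\cos\te|^{-1}\big\}\,.
\]

\begin{lemma}\label{L.sp}
Let $g(x,\vp,\te)$ be real analytic, periodic in $x$ and $\vp$, and of zero mean in~$x$. Then, uniformly for $\te\geq0$ in a bounded interval,
\[
\int_0^\te g(\rho\sin s,\vp,s)\,ds=\Big(\frac{2\pi}\rho\Big)^{1/2}\sum_{0<\te_m<\te}g^\pm(\pm\rho,\vp,\te_m)+O(w(\te))\,,
\]
where the sign is that of $(-1)^m$. In particular, this integral is $O(\rho^{-1/2})$. If $\tilde g$ is another such function,
\begin{equation}\label{double}
\int_0^\Theta\tilde g(\rho\sin\te,\vp,\te)\int_0^\te g(\rho\sin s,\vp,s)\,ds\,d\te=O(\rho^{-1}\log\rho)\,.
\end{equation}
\end{lemma}

\begin{proof}
Consider one harmonic $g_k(\vp,s)e^{ik\rho\sin s}$, and include the factor $e^{-k\Imag\rho\sin s}$ in the amplitude. In a narrow strip, each derivative of the amplitude decays exponentially in~$k$, so the following standard estimates~\cite[Chapter~VIII]{Stein} can be summed over~$k$.

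On $[m\pi,(m+1)\pi]$ the phase has the single nondegenerate critical point~$\te_m$, and the stationary phase formula gives the $m$th term of the sum with an error $O(1/\rho)$. Between $\te$ and the nearest multiple of~$\pi$, the function $\cos s$ is monotone and $|\cos s|\ge|\cos\te|$. By van der Corput's lemma, this interval contributes $O(|\rho\cos\te|^{-1})$. If we first discard a piece of length $|\rho|^{-1/2}$ next to~$\te$, we get the bound $O(\rho^{-1/2})$ instead. This proves the first formula.

The inner integral in~\eqref{double} is thus a step function of size $O(\rho^{-1/2})$ plus $O(w)$. The step function contributes $O(\rho^{-1})$ by the first formula for~$\tilde g$, and $\int_0^\Theta w=O(\rho^{-1}\log\rho)$.
\end{proof}

We can now compare the action with the Melnikov potential $\int K\,d\te$.

\begin{proposition}\label{P.action}
One has $\Phi^\te(z)-z=O(\ep\rho^{-3/2})$ for $0\le\te\le\Theta$, and
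\[
\cA(z)=\int_0^\Theta K(z,\te)\,d\te-\frac\la\rho\,D(z)+O(\ep^2\rho^{-3}\log\rho)\,,
\]
where
\[
D(z):=\int_0^\Theta u_\vp(z,\te)\int_0^\te u_\rho(z,s)\,ds\,d\te=O(\rho^{-1}\log\rho)\,.
\]
\end{proposition}

\begin{proof}
By~\eqref{K} and Lemma~\ref{L.sp}, $\int_0^\te K(z,s)\,ds=O(\rho^{-1/2})$. The field in~\eqref{ode} is $O(\ep/\rho)$, so
\[
z(\te)-z=\la\int_0^\te X_K(z,s)\,ds+O(\ep^2\rho^{-2})=O(\ep\rho^{-3/2})\,.
\]
By Taylor's formula, the integrand of~\eqref{action} is then
\[
K(z,\te)+K_\vp(z,\te)\,(\vp(\te)-\vp)+O(\ep^2\rho^{-3})\,.
\]
Moreover,
\[
\vp(\te)-\vp=-\frac\la\rho\int_0^\te K_\rho(z,s)\,ds+e(\te)\,,\qquad e(0)=0\,,\quad e'=O(\ep^2\rho^{-5/2})\,.
\]
An integration by parts gives $\int_0^\Theta K_\vp\, e\,d\te=O(\ep^2\rho^{-3})$. It remains to replace $K$ by~$u$ in the double integral. By~\eqref{K}, both $K_\vp-u_\vp$ and $K_\rho-u_\rho$ have the form $\ep\rho^{-1}g(\rho\sin\te,\vp,\te)+O(\ep\rho^{-2})$ with $g$ as in Lemma~\ref{L.sp}. Hence~\eqref{double} shows that the double integral changes by $O(\ep\rho^{-2}\log\rho)$. It also gives the bound for~$D$.
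\end{proof}

\subsubsection*{Step 3: A criterion for the existence of invariant curves}

We will use Moser's small twist theorem~\cite{Moser} (see also~\cite{O01}) in the following form. There are an integer $l$ and a constant $\kappa_0>0$ such that, for any $\alpha\in\RR$ and $0<|\delta|\le1$, a map
\begin{equation}\label{twist}
(I,\vartheta)\mapsto\big(I+\delta f_1(I,\vartheta),\ \vartheta+\alpha+\delta I+\delta f_2(I,\vartheta)\big)
\end{equation}
on $[-1,1]\times\TT$ with the intersection property and $\|f_1\|_{C^l}+\|f_2\|_{C^l}\le\kappa_0$ has an invariant essential curve.

The next result replaces the twist condition by a polynomially small gap in the values of the action. It concerns a family of maps, each with its own annulus and its own small parameter~$\mu>0$. All the bounds are understood to be uniform in the family.

\begin{proposition}\label{P.barrier}
Let $\Phi(y,\vp)=(y_1,\vp_1)$ be defined on an annulus $[y_-,y_+]\times\TT$ of width $y_+-y_-\le\mu^{-2}$, and suppose that
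\begin{equation}\label{genS}
\mu\,dS=(y_1-y)\,d\vp_1-(\vp_1-\vp)\,dy
\end{equation}
for some function $S(y,\vp)$. Assume that $S$ and $\mu^{-1}(\Phi-\id)$ are bounded in every $C^k$~norm and that $|\nabla S|+|\det D^2S|$ is bounded away from zero. Then there is a constant $C_0$ such that the following holds for small~$\mu$. If $\Gamma_+$ and $\Gamma_-$ are essential curves at a distance at least $C_0$ from the boundary and
\[
\min_{\Gamma_+}S-\max_{\Gamma_-}S\ge\mu^2\,,
\]
then $\Phi$ has an invariant essential curve. It separates the fixed points of $\Phi$ that lie on~$\Gamma_+$ from those that lie on~$\Gamma_-$.
\end{proposition}

\begin{proof}
\emph{Approximation by a flow.} It is well known that maps close to the identity can be approximated by flows~\cite{Neishtadt,BG}. We give the argument because we need to keep track of the values of the Hamiltonian. Let $\phi_h^s$ be the flow of $\dot y=h_\vp$, $\dot\vp=-h_y$, and set
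\[
Q(h):=\int_0^1(y\circ\phi_h^{s\mu}-y)\;h_y\circ\phi_h^{s\mu}\,ds\,.
\]
By the computation that led to~\eqref{genf}, the map $\phi^\mu_h$ satisfies~\eqref{genS} with $h-Q(h)$ in place of~$S$. For functions with bounded derivatives,
\[
|Q(h)|\le C\mu|\nabla h|^2\,,\qquad \|Q(h)-Q(\tilde h)\|_{C^k}\le C_k\,\mu\|h-\tilde h\|_{C^{k+1}}\,.
\]
Let $N$ be a large integer, to be fixed later. Starting from $h=S$ and iterating $N$ times the map $h\mapsto S+Q(h)$, which shrinks the annulus by $O(\mu)$, we obtain $h=S+O(\mu)$ with $h-Q(h)=S+O(\mu^N)$ in every $C^k$~norm. In particular,
\begin{equation}\label{hS}
|h-S|\le C\mu|\nabla h|^2+C\mu^N\,.
\end{equation}
In terms of $(a,b):=\Phi-\id$, Equation~\eqref{genS} reads
\begin{equation}\label{ab}
a=\mu S_\vp-a\,b_\vp\,,\qquad b=-\mu S_y+a\,b_y\,.
\end{equation}
Subtracting the same equations for $\phi_h^\mu$ we find
\[
\|\Phi-\phi_h^\mu\|_{C^k}\le C_k\,\mu\|\Phi-\phi_h^\mu\|_{C^{k+1}}+C_k\,\mu^N\,.
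\]
By iteration, $\Phi=\phi_h^\mu+O(\mu^N)$ in every $C^k$~norm.

\emph{A family of essential level curves.} The function $h$ inherits the nondegeneracy of~$S$. Its critical points are therefore uniformly separated, they are the centers of Morse charts of uniform size, and $|\nabla h|\ge c$ outside these charts. There are at most $C\mu^{-2}$ critical points, and each level set has length at most~$C\mu^{-2}$.

Let us move $\Gamma_\pm$ by the time $\pm1$ map of the gradient flow of~$h$. Along the trajectory of a point~$z$, the value of $h$ changes by at least $c|\nabla h(z)|^2$. By~\eqref{hS}, the new curves $\Gamma_\pm'$ satisfy $\min_{\Gamma'_+}h-\max_{\Gamma'_-}h\ge\mu^2/2$. Between these two values there is an interval of length $c\mu^4$ without critical values. Let $v_0$ be its midpoint. In the annulus bounded by $\Gamma_+'$ and~$\Gamma_-'$, the set $\{h=v_0\}$ is a finite union of circles that separates the two boundaries, so one of these circles is essential. Extend it to a maximal family of regular closed level curves
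\[
\gamma_v\subset\{h=v\}\,,\qquad v_-<v<v_+\,.
\]

This family is swept out by gradient lines issuing from~$\gamma_{v_0}$. Near a critical point with value $v_i$ one has $|\nabla h|\ge c|h-v_i|^{1/2}$, so $h$ increases by a fixed amount along any gradient arc of a fixed small length. As $h$ is bounded, gradient lines have bounded length. Hence the family stays away from the boundary if $C_0$ is large. It follows that $|v_\pm-v_0|\ge c\mu^4$ and that $\gamma_v$ accumulates on a critical point as $v\to v_+$. This point is a saddle, because the level curves that come near an extremum are contractible.

In the Morse disk of a saddle, write $h=v_i+\xi\eta$. If an arc of hyperbola in one of the quadrants belongs to a curve of the family, then by continuity so do all the arcs in that quadrant with level in $(v_-,v_+)$. Since the curves $\gamma_v$ are regular, this implies that
\begin{equation}\label{outside}
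v_i\ge v_+\quad\text{or}\quad v_i\le v_-
\end{equation}
for every saddle whose disk meets the family. Set $v_*:=v_+-\mu^8$. By~\eqref{outside},
\begin{equation}\label{grad}
|\nabla h|\ge c\mu^4\quad\text{on }\gamma_v\,,\qquad v_0\le v\le v_*+\tfrac12\mu^8\,.
\end{equation}

\emph{The twist.} Let $T(v)$ be the period of $\gamma_v$ under~$\phi_h^s$, so that $c\le T(v_*)\le C\mu^{-6}$. If $Y$ is a vector field with $dh(Y)=1$, the divergence theorem gives
\[
T'(v)=\oint_{\gamma_v}\Div Y\,ds\,.
\]
We take $Y=(\eta,\xi)/\varrho^2$ in the disk of each saddle, with $\varrho^2:=\xi^2+\eta^2$, and with bounded derivatives outside the Morse charts. In such a disk,
\[
\Div Y=4(v_i-v)\,\varrho^{-4}+O(\varrho^{-1})\,,
\]
and $ds$ is comparable to the arc length divided by~$\varrho$. Integrate over an arc of hyperbola. The second term gives $O(|v_i-v|^{-1/2})$. The first one gives a number with the sign of $v_i-v$, whose modulus is at most $C/|v_i-v|$, and at least $c/|v_i-v|$ when $|v_i-v|$ is small. Now take $v=v_*$. There is an arc with $v_i-v_*=\mu^8$, and by~\eqref{outside} those with $v_i<v_*$ have $v_*-v_i\ge c\mu^4$. Therefore
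\[
T'(v_*)\ge c\mu^{-8}-C\mu^{-6}\,,\qquad\text{so}\qquad |(1/T)'(v_*)|\ge c\mu^4\,.
\]

\emph{Conclusion.} On the annulus $|v-v_*|\le2\mu^B$, with $B$ large, we use the coordinates $v$ and $\vartheta:=2\pi s/T(v)$, where $s$ is the time elapsed from a fixed gradient line. By~\eqref{grad}, we can cover $\gamma_{v_*}$ by polynomially many balls of polynomial size in~$\mu$, in each of which $h$ and one of the variables $y,\vp$ form a chart. In these charts, time is given by a quadrature. Adding up, we see that the change of coordinates, its inverse and~$1/T$ have $C^{l+2}$ norms at most $C\mu^{-B'}$, where $B'$ does not depend on $B$ or~$N$.

In the new coordinates, $\phi_h^\mu(v,\vartheta)=(v,\vartheta+2\pi\mu/T(v))$. With $v=v_*+\mu^BI$, the map~$\Phi$ takes the form~\eqref{twist} with $\delta=2\pi\mu^{B+1}(1/T)'(v_*)$. If we choose first $B$ and then $N$ large enough, $\delta$ and the $C^l$~norms of $f_1$ and $f_2$ tend to zero with~$\mu$. The twist theorem then gives an invariant essential curve.

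Finally, $|\nabla h|=O(\mu^{N-1})$ at a fixed point of~$\Phi$ on $\Gamma_\pm$, and hence on the gradient arc that joins it to~$\Gamma_\pm'$. So this arc does not meet the annulus in~\eqref{grad}. As $\gamma_{v_0}$ separates $\Gamma_+'$ from~$\Gamma_-'$, the last assertion follows.
\end{proof}

To apply this result near a radius~$R$ we always take $y:=E/R$, which is a coordinate uniformly equivalent to~$\rho$ as long as $\rho$ is comparable to~$R$. Note that, by~\eqref{genS}, the critical points of~$S$ are the fixed points of~$\Phi$. By~\eqref{ab}, the saddles of~$S$ are hyperbolic fixed points.

\begin{lemma}\label{L.rings}
In the setting of Proposition~\ref{P.barrier}, suppose that
\[
S=A\cos(n\rho+\alpha)\cos n\vp+o(1)
\]
in $C^2$ on a sufficiently wide annulus $|\rho-R|\le C$, with $A\ne0$ and $n$ a positive integer. The saddles of $S$ then form rings of $2n$ points, close to the zeros of $\cos(n\rho+\alpha)$. Take two consecutive rings near $\rho=R$. If all the saddle values on one of them exceed all those on the other by at least~$\mu^2$, an invariant essential curve separates the two rings.
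\end{lemma}

\begin{proof}
Join each saddle of the first ring to the two adjacent maxima of $S$ by straight segments. This gives an essential zigzag~$\Gamma_+$. On each segment, parametrized by $s\in[0,\pi/2]$, the function $S$ is $C^2$-close to $|A|\sin^2s$ and has a critical point at $s=0$, so its minimum is the saddle value. Likewise, joining the saddles of the second ring to the adjacent minima gives a curve $\Gamma_-$ on which the maximum of $S$ is attained at a saddle. Now apply Proposition~\ref{P.barrier}.
\end{proof}

\subsubsection*{Step 4: The cyclotron resonances}

For the rest of this section,
\[
u=\cos\psi\,,\qquad \psi:=\rho\sin\te-\nu\te-\vp\,.
\]
The facts about Bessel functions that we use without reference can be found in~\cite{Watson}. In this step $\nu$ is an integer and $\Theta=2\pi$, so $P=\Phi^\Theta$. Since
\[
\int_0^{2\pi}\cos n\psi\,d\te=2\pi J_{n\nu}(n\rho)\cos n\vp\,,
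\]
Equation~\eqref{K} and Proposition~\ref{P.action} give
\begin{multline}\label{Ares}
\cA=2\pi J_\nu(\rho)\cos\vp-\frac{\pi\ep}\rho J_{2\nu}'(2\rho)\cos2\vp-\frac\la\rho D\\
+\ep^2\big[b_1(\rho)\cos\vp+b_3(\rho)\cos3\vp\big]+O(\ep^2\rho^{-3}\log\rho)\,,
\end{multline}
with $b_1,b_3=O(\rho^{-5/2})$. The saddles of the first term are the nodes $z_j^\pm:=(\rho_j,\pm\pi/2)$, and
\begin{equation}\label{McMahon}
\rho_j=\Big(j+\frac\nu2-\frac14\Big)\pi-\frac{4\nu^2-1}{8\rho_j}+O(\rho_j^{-2})\,.
\end{equation}
The double integral $D$ is much smaller at the nodes than our general bound indicates:

\begin{lemma}\label{L.D}
$D(z_j^\pm)=O(\rho_j^{-2}\log\rho_j)$.
\end{lemma}

\begin{proof}
Let $F(\te):=\int_0^\te\sin\psi$, evaluated at $z_j^\pm$. Then $u_\vp=F'$, $u_\rho=-F'\sin\te$, and $F(2\pi)=\mp2\pi J_\nu(\rho_j)=0$. Two integrations by parts give
\[
D=\int_0^{2\pi}FF'\sin\te\,d\te=-\frac12\int_0^{2\pi}F^2\cos\te\,d\te\,.
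\]
By Lemma~\ref{L.sp}, the contributions of the two turning points to $F$ are $(2\pi/\rho)^{1/2}$ times
\[
\sin\big(\rho-\tfrac{\nu\pi}2-\vp-\tfrac\pi4\big)\qquad\text{and}\qquad\sin\big(-\rho-\tfrac{3\nu\pi}2-\vp+\tfrac\pi4\big)\,.
\]
At $z_j^\pm$ both sines are $O(1/\rho)$, by~\eqref{McMahon}. Hence $F=O(w)$, and it remains to note that $\int_0^{2\pi}w^2|\cos\te|\,d\te=O(\rho^{-2}\log\rho)$.
\end{proof}

We can now compute the action of the saddles.

\begin{proposition}\label{P.values}
For large $j$, the action $\cA$ has a saddle at a distance $O(\ep/\rho_j)$ from each of the nodes~$z_j^\pm$, with critical value
\[
\cA_j^\pm=\sqrt{\frac\pi2}\;\ep\,\rho_j^{-3/2}\Big(1+\frac7{16\rho_j}+o(\rho_j^{-1})\Big)\,.
\]
\end{proposition}

\begin{proof}
Recall that, with $\omega:=s-n\pi/2-\pi/4$,
\[
J_n'(s)=-\Big(\frac2{\pi s}\Big)^{1/2}\Big[\sin\omega+\frac{4n^2+3}{8s}\cos\omega+O(s^{-2})\Big]\,.
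\]
For $n=2\nu$ and $s=2\rho_j$ we have $\omega=2\pi j-\frac{3\pi}4-\frac{4\nu^2-1}{4\rho_j}+O(\rho_j^{-2})$, so
\[
J_{2\nu}'(2\rho_j)=(2\pi\rho_j)^{-1/2}\Big(1+\frac7{16\rho_j}+O(\rho_j^{-2})\Big)\,.
\]
At the nodes $\cos\vp=\cos3\vp=0$ and $\cos2\vp=-1$. By~\eqref{Ares} and Lemma~\ref{L.D}, $\cA(z_j^\pm)$ has the expansion in the statement.

It remains to pass to the true critical point. As $\sin2\vp$ also vanishes at the nodes, \eqref{Ares} shows that, at $z_j^\pm$,
\begin{gather*}
\cA_\rho=O(\ep\rho^{-3/2})\,,\qquad \cA_\vp=O(\ep\rho^{-2}\log\rho)\,,\\
D^2\cA=\pm\Big(\frac{8\pi}\rho\Big)^{1/2}\bigg[\begin{pmatrix}0&1\\1&0\end{pmatrix}+o(1)\bigg]\,.
\end{gather*}
The third derivatives are $O(\rho^{-1/2})$. Hence there is a saddle at a distance $O(\ep/\rho)$, and its value differs from $\cA(z_j^\pm)$ by
\[
-\tfrac12\big\langle(D^2\cA)^{-1}\nabla\cA,\nabla\cA\big\rangle+O(\ep^3\rho^{-7/2})\,.
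\]
The leading part of this quadratic form is a constant multiple of $\rho^{1/2}\cA_\rho\cA_\vp$, so the difference is $o(\ep^2\rho^{-5/2})$.
\end{proof}

Take $R:=\rho_j$, $S:=R^{1/2}\cA$ and $\mu:=\la R^{-3/2}$. By~\eqref{genf}, \eqref{Ares} and Proposition~\ref{P.action}, we are in the setting of Lemma~\ref{L.rings}, with
\[
S=\sqrt{8\pi}\,\cos\big(\rho-\tfrac{\nu\pi}2-\tfrac\pi4\big)\cos\vp+o(1)\,.
\]
Since $\rho_{j+1}-\rho_j\to\pi$, Proposition~\ref{P.values} shows that the saddle values of $S$ on the $j$th ring exceed those on the next one by
\[
\frac{3\pi}2\sqrt{\frac\pi2}\;\ep R^{-2}\,(1+o(1))\,.
\]
For large $R$ this is greater than $\mu^2=\ep^2\nu^2R^{-3}$, uniformly in $\ep\le\ep_0$. So an invariant curve of $P$ separates the two rings, and its orbit is the required torus. This proves $(\star)$ for integer~$\nu$, as well as the second part of the theorem.

\subsubsection*{Step 5: The remaining frequencies}

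If $\nu\notin\ZZ$, the leading term of $K$ can be removed. With $\psi_m:=(m-\nu)\te-\vp$ we have $u=\sum_{m\in\ZZ} J_m(\rho)\cos\psi_m$. A primitive of $u$ with respect to $\te$ is
\[
\chi:=\sum_{m\in\ZZ}\frac{J_m(\rho)}{m-\nu}\sin\psi_m=\Real\bigg[\frac1{e^{-2\pi i\nu}-1}\int_\te^{\te+2\pi}e^{i\psi}\bigg]\,,
\]
and $\chi=O(\rho^{-1/2})$ by Lemma~\ref{L.sp}. Let $\phi^s$ be the flow of $X_\chi$ for frozen~$\te$, and make the symplectic change of variables $z=\phi^\la(\tilde z)=\tilde z+O(\ep\rho^{-3/2})$. Writing $\{u,\chi\}:=u_E\chi_\vp-u_\vp\chi_E$, we obtain a system of the form~\eqref{ode} with Hamiltonian
\[
\widetilde K=K\circ\phi^\la-\int_0^1u\circ\phi^{s\la}\,ds=\ep K_2+\frac{\ep^2}6\pd_E^2(u^3)+O(\ep^2\rho^{-5/2})\,,
\]
where
\[
K_2:=-\tfrac12\pd_E(u^2)+\tfrac\nu2\{u,\chi\}\,.
\]
Denote its evolution and its action by $\widetilde\Phi^\Theta$ and~$\widetilde\cA$. Since $\chi(z,\te+2\pi)=\chi(\cR z,\te)$, the map $P^q$ is conjugate to $\cR^q\circ\widetilde\Phi^{2\pi q}$. We have $\widetilde K=O(\ep/\rho)$, and the integral of $\pd_E^2(u^3)$ is $O(\rho^{-5/2})$ by Lemma~\ref{L.sp}. Setting $M:=\int_0^\Theta K_2\,d\te$, it follows directly from~\eqref{ode} and~\eqref{action} that
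\begin{equation}\label{tilde}
\widetilde\Phi^\Theta=\id+\ep\la X_M+O(\ep^3\rho^{-7/2})\,,\qquad \widetilde\cA=\ep M+O(\ep^2\rho^{-5/2})\,.
\end{equation}

The function $M$ is $O(\rho^{-3/2})$, and contains only the harmonics $0$ and $\pm2$ in~$\vp$. Its mean in $\vp$ is $qM_0(\rho)$, where, by the Fourier series of $u$ and~$\chi$,
\[
M_0=\frac{\pi\nu}2\,\pd_E\sum_{m\in\ZZ}\frac{J_m(\rho)^2}{\nu-m}\,.
\]
By the Lerche--Newberger formula~\cite{Newberger}, this sum equals $\pi J_\nu J_{-\nu}/\sin\pi\nu$. Since $J_\nu J_{-\nu}=(\cos\pi\nu+\sin2\rho)/(\pi\rho)+O(\rho^{-2})$, we get
\begin{equation}\label{M0}
M_0(\rho)=\frac{\pi\nu}{\sin\pi\nu}\,\frac{\cos2\rho}{\rho^2}+O(\rho^{-3})\,.
\end{equation}

\subsubsection*{First case: $2\nu\notin\ZZ$.} Take $q=1$. There is a second harmonic $\beta=O(\rho^{-3/2})$ with $\beta\circ\cR-\beta=M-M_0$. Conjugation by the time $\ep\la$ map of $X_\beta$ transforms $\cR\circ\widetilde\Phi^{2\pi}$ into
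\begin{align*}
\rho&\mapsto\rho+O(\ep^2\rho^{-7/2})\,,\\
\vp&\mapsto\vp+2\pi\nu+\frac{2\pi\ep^2\nu^2}{\sin\pi\nu}\,\frac{\sin2\rho}{\rho^3}+O(\ep^2\rho^{-7/2})\,.
\end{align*}
Put $\rho=j\pi+\kappa I$, with $\kappa$ a small fixed number. For all large integers~$j$, the map has the form~\eqref{twist} with $f_1$ and $f_2$ as small as required, and $(\star)$ follows.

\subsubsection*{Second case: $2\nu$ is an odd integer.} Take $q=2$. The Fourier series show that
\[
M=2M_0(\rho)+M_2(\rho)\cos2\vp
\]
for some function~$M_2$. As $\chi=\chi|_{\te=0}+\int_0^\te u$, Lemma~\ref{L.sp} implies that the integral of $\{u,\chi\}$ is $O(\rho^{-2}\log\rho)$. Therefore
\begin{align*}
M_2&=-\frac{2\pi}\rho J_{2\nu}'(2\rho)+O(\rho^{-2}\log\rho)\\
&=2\sqrt\pi\,\rho^{-3/2}\sin\big(2\rho-\nu\pi-\tfrac\pi4\big)+O(\rho^{-2}\log\rho)\,.
\end{align*}
So there is again a web to leading order. By~\eqref{tilde}, we are in the setting of Lemma~\ref{L.rings} with $n=2$, $S:=\ep^{-1}R^{3/2}\widetilde\cA$ and $\mu:=\ep\la R^{-5/2}$.

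The saddles of $M_2\cos2\vp$ have value zero and lie over the zeros $\sigma_j$ of~$M_2$, which satisfy $2\sigma_j=(j+\nu+\frac14)\pi+o(1)$. The Hessian there has size $\rho^{-3/2}$, and the rest of $\ep^{-1}\widetilde\cA$ is $2M_0+O(\rho^{-5/2})=O(\rho^{-2})$. Hence the saddle values of $\ep^{-1}\widetilde\cA$ on the $j$th ring are $2M_0(\sigma_j)+O(\sigma_j^{-5/2})$. Now $|\cos2\sigma_j|\to1/\sqrt2$, and the sign of $\cos2\sigma_j$ alternates. By~\eqref{M0}, the saddle values of $S$ on consecutive rings are separated by a gap $cR^{-1/2}>\mu^2$. Lemma~\ref{L.rings} gives $(\star)$, and the proof of Theorem~\ref{T.main} is complete.

\section{General periodic waves}\label{S.gen}

We now return to Equation~\eqref{gen}, with fixed $\ep>0$ and $\nu>0$. Using the half-order primitives~\eqref{half}, define a function on $\TT^2$ by
\[
W_q(\rho,\vp):=\sum_{m=0}^{q-1}\Big[U^+(\rho,\vp+\nu\te_{2m})+U^-(-\rho,\vp+\nu\te_{2m+1})\Big]\,.
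\]
We say that a closed curve in $\TT^2$ \emph{winds radially} if the integral of $d\rho$ along it is not zero.

\begin{theorem}\label{T.gen}
Let $U$ be real analytic on $\TT^2$, with zero mean in~$x$.
\begin{enumerate}
\item[(i)] Suppose that $\nu$ is irrational and that $\int_\TT U(x,\vp)\,d\vp$ is not an odd function of~$x$. Then all the solutions of~\eqref{gen} are bounded.
\item[(ii)] Suppose that $\nu=p/q$ in lowest terms, and that $W_q$ is a Morse function with zero as a regular value. If no component of $\{W_q=0\}$ winds radially, all the solutions are bounded. Otherwise there is a solution for which $t^{-2/5}r(t)$ tends to a positive limit as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $W:=W_q$ and $\Phi:=\Phi^{2\pi q}$, taking $q=1$ in case~(i). By Lemma~\ref{L.sp} and Proposition~\ref{P.action},
\begin{equation}\label{AW}
\cA=(2\pi/\rho)^{1/2}\,W+O(\rho^{-1})\,.
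\end{equation}
Moreover, \eqref{ab} gives $\Phi=\id+\la X_\cA+O(\rho^{-3})$. With $Z:=(W_\vp,-W_\rho)$, it follows that
\begin{equation}\label{step}
\Phi=\id+\la\sqrt{2\pi}\,\rho^{-3/2}\big[Z+O(\rho^{-1/2})\big]\,,\qquad \cA\circ\Phi-\cA=O(\rho^{-7/2})\,.
\end{equation}

\emph{Irrational frequencies.} Let $\overline W(\rho)$ and $\overline U(x)$ be the means in~$\vp$. The $k$th Fourier coefficient of $\overline W$ is a nonzero multiple of $\overline U_k+\overline U_{-k}$, so $\overline W''(\rho_*)\ne0$ for some~$\rho_*$. We average as in~\cite{O01}. Given $\kappa'>0$, there is a trigonometric polynomial $\beta$ such that $\beta\circ\cR-\beta$ is $\kappa'$-close to $W-\overline W$ in~$C^{l+1}$. Conjugating $P$ by the time $\la$ map of the Hamiltonian $(2\pi/\rho)^{1/2}\beta$ replaces $Z$ in~\eqref{step} by $(0,-\overline W')$, up to an error $C\kappa'+o(1)$ in~$C^l$. Put $\rho=\rho_*+2\pi j+\kappa I$, and choose first $\kappa$ and then $\kappa'$ small. The twist theorem applies for all large~$j$. As in Step~1, invariant essential curves that tend to infinity imply boundedness.

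\emph{No radial winding.} In this case the zero set of $W$ lifts to a locally finite family of disjoint circles of bounded diameter in the cylinder $\RR\times\TT$. There is then an essential curve $\Gamma$ on which $W\ne0$. Indeed, if one of the circles is essential, we take a nearby parallel curve. If not, the circles bound disks, the maximal disks are disjoint, and we deform $\{\rho=0\}$ so as to avoid them.

Choose $L>1$ with $L^{-1/2}\max|W|<\frac12\min_\Gamma|W|$. On the annulus $R/2\le\rho\le2LR$, the hypotheses of Proposition~\ref{P.barrier} hold for large~$R$ with $\mu:=\la R^{-3/2}$ and
\[
S:=R^{1/2}\cA=(2\pi R/\rho)^{1/2}\,W+o(1)\,.
\]
Translate $\Gamma$ by multiples of $2\pi$ to within a bounded distance of $\rho=R$ and of $\rho=LR$. The values of $S$ on the two translates are separated by a fixed gap. Hence $P^q$ has an invariant essential curve in the annulus for all large~$R$, and all the solutions are bounded.

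\emph{Radial winding.} The components of $\{W=0\}$ are periodic orbits of~$Z$. Oriented by~$Z$, they add up to the boundary of $\{W>0\}$, up to a sign. So there is one of them, say $\Lambda$, with $\oint_\Lambda d\rho>0$. Take a thin neighborhood of $\Lambda$ of the form $|W|\le2\kappa$, and lift it to an infinite strip in the cylinder. Retracting the strip onto the lift of~$\Lambda$ and using the time parameter of this orbit, we get a function $\tau$ with bounded derivatives such that
\[
d\tau(Z)=1+O(|W|)\,,\qquad \rho=b\tau+O(1)\,,\qquad b>0\,.
\]
By~\eqref{step}, at the points of the strip with $|W|\le\kappa$ and $\tau\ge\tau_0$, where $\tau_0$ is large,
\begin{equation}\label{tau}
\tau\circ\Phi^{\pm1}-\tau=\pm\la\sqrt{2\pi}\,(b\tau)^{-3/2}\big[1+O(|W|+\tau^{-1/2})\big]\,.
\end{equation}

Take a distant point on the lift of~$\Lambda$, where $\cA=O(1/\tau)$, and iterate it backwards. While $|W|\le\kappa$ and $\tau\ge\tau_0$, each step decreases $\tau$ by an amount comparable to~$\tau^{-3/2}$ and changes $\cA$ by $O(\tau^{-7/2})$. Hence, along this orbit,
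\[
|\cA|\le \frac C\tau+C\int_\tau^\infty s^{-2}\,ds\le\frac {C'}\tau\,.
\]
By~\eqref{AW}, this gives $|W|\le C\tau^{-1/2}$, which is less than $\kappa/2$ if $\tau_0$ is large. The orbit therefore stays in the strip until it reaches the compact set $\tau_0\le\tau\le\tau_0+1$.

Now let the starting point tend to infinity, and take a limit of the points where these orbits arrive. The whole forward orbit of the limit lies in the strip and satisfies $|W|\le C\tau^{-1/2}$. By~\eqref{tau}, along this orbit $\tau\to\infty$ and the increments of $\tau^{5/2}$ tend to a positive constant. Each iterate takes a time $2\pi q+o(1)$, so the theorem follows.
\end{proof}

\begin{remark}
For each $\nu$, the hypotheses of Theorem~\ref{T.gen} hold for an open and dense set of potentials, in the space of bounded analytic functions on any complex strip. Only the density in~(ii) needs an argument. The potentials $\cos kx$ and $\cos(kx-q\vp-\alpha)$, with $k\ge1$, give functions $W_q$ proportional to
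\[
\cos\big(k\rho-\tfrac\pi4\big)\qquad\text{and}\qquad\cos\big(k\rho-\tfrac{p\pi}2-\tfrac\pi4\big)\cos(q\vp+\alpha)\,.
\]
Taking large values of $k$ with $k\rho$ close to $2\pi\ZZ$, one sees that their $1$-jets span $\RR^3$ at each point of~$\TT^2$. By compactness finitely many of them suffice, and density follows from the parametric transversality theorem.
\end{remark}

\section{An example: Acceleration by a traveling wave}\label{S.ex}

For a traveling wave $U(x,\vp)=V(x-\vp)$ at a cyclotron resonance, the criterion of Theorem~\ref{T.gen} reduces to the sign of one number. In this case $q=1$ and
\[
W_1=V^+(\xi)+V^-(\eta)\,,\qquad \xi:=\rho-\vp-\tfrac{\nu\pi}2\,,\quad \eta:=-\rho-\vp-\tfrac{3\nu\pi}2\,.
\]
Assume that $V^+$ and $V^-$ are Morse functions and that no critical value of $V^+$ is the opposite of a critical value of~$V^-$. These are the hypotheses of part~(ii). Set
\[
s_1:=\max V^++\min V^-\,,\qquad s_2:=\min V^++\max V^-\,.
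\]
Then there are unbounded solutions if and only if $s_1s_2<0$.

Indeed, suppose that $s_1>0>s_2$. Then $W_1$ is positive on a circle $\xi=\text{const}$ where $V^+$ is maximal, and negative on one where $V^+$ is minimal. Between them lies a homotopic component of the zero set, which winds radially. The case $s_2>0>s_1$ is the same, with $\eta$ in place of~$\xi$. If $s_1$ and $s_2$ have the same sign, $W_1$ does not vanish on some circle $\xi=\text{const}$ nor on some circle $\eta=\text{const}$, so all the components of its zero set are contractible.

The sinusoidal wave has $s_1=s_2=0$, which is why it required the finer analysis of Section~\ref{S.proof}. The equation of Corollary~\ref{C.third} corresponds to
\[
V(x)=\cos x+a\sin3x\,,\qquad a:=-\frac\delta{3\ep}\,,
\]
for which
\[
V^\pm(x)=\cos\big(x\mp\tfrac\pi4\big)+\frac a{\sqrt3}\sin\big(3x\mp\tfrac\pi4\big)\,.
\]
For small~$a$, each of these functions has exactly two critical points, both nondegenerate. Since $V^\pm(x+\pi)=-V^\pm(x)$,
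\[
\max V^\pm=-\min V^\pm=1\pm\frac a{\sqrt3}+O(a^2)\,.
\]
Thus $s_1=-s_2=2a/\sqrt3+O(a^2)$, which is not zero for small $a\ne0$. Corollary~\ref{C.third} then follows from Theorem~\ref{T.gen}.

\end{document}
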